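\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hy}{\mathbb H}
\newcommand{\dd}{{\rm d}}
\newcommand{\mg}{\mathfrak g}
\newcommand{\ma}{\mathfrak a}
\newcommand{\Tc}{\mathcal T}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{re}[theorem]{Remark}

\begin{document}

\title[Geodesically complete Weyl structures]{Geodesically complete Weyl structures on conformal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


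\begin{abstract}
A Weyl structure is a torsion-free connection preserving a conformal class. On a compact manifold, a closed Weyl structure is geodesically complete only if it is the Levi-Civita connection of a metric in the class. We show that closedness is essential here: every conformal manifold of dimension at least $2$ carries a geodesically complete Weyl structure which is not even locally Riemannian. Its Faraday form can be supported in any prescribed ball. We also construct, on every manifold, complete non-closed Weyl structures whose Gaussian thermostat preserves a smooth volume. In the opposite direction, we show that completeness forces the connection to be Riemannian for compact Weyl-Einstein structures, and for left-invariant Weyl structures on nilpotent Lie groups and on unimodular Lie groups of dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

In $1931$, Hopf and Rinow~\cite{HR} identified the geodesic completeness of a Riemannian metric with the completeness of its distance. In particular, the Levi-Civita connection of a compact manifold is always complete. This paper is concerned with the completeness of the connections which replace it in conformal geometry.

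A Weyl structure on a conformal manifold $(M,c)$ is a torsion-free connection whose parallel transport is conformal. It is called exact if it is the Levi-Civita connection of a metric in $c$, and closed if this holds locally. Since parallel transport may change lengths, a geodesic can accelerate and cease to exist in finite time, even when $M$ is compact. One is thus led to the following question:
\begin{center}
\emph{Is a complete Weyl structure on a compact manifold necessarily exact?}
\end{center}

The answer is positive in the classical cases. In the flat case this goes back to the study of similarity manifolds, see Fried~\cite{Fr}. Belgun and Moroianu~\cite[\S 3]{BM} showed that a closed non-exact Weyl structure on a compact connected manifold has an incomplete geodesic through every point. For non-closed structures, the available information comes from dynamics. Wojtkowski~\cite{Wo} identified Weyl geodesics with the trajectories of Gaussian thermostats, and in this picture a non-zero entropy production implies incompleteness. The theorem of Dairbekov and Paternain~\cite{DP} therefore gives a positive answer on surfaces when the thermostat is Anosov. On the other hand, Mettler~\cite{Me} found non-closed Weyl structures on the $2$-sphere whose geodesics are the great circles (see also Lange and Mettler~\cite{LM}), and these are complete because all their geodesics close up (Remark~\ref{re:zoll}). We have not seen the general question stated in print, and we know of no earlier counterexample on a surface of positive genus or in dimension at least $3$.

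Our main result (Theorem~\ref{th:main} and Corollary~\ref{co:main}) is that the answer is negative on every manifold of dimension $n\geq 2$, and in every conformal class. More precisely, the Levi-Civita connection of any complete metric can be modified inside an arbitrarily small ball, without changing the conformal class, into a complete non-closed Weyl structure. On surfaces, the resulting connections are not geodesically connected (Corollary~\ref{co:conn}).

The difficulty is that completeness imposes one condition for each closed geodesic, while a general conformal class has no local symmetries that could enforce infinitely many such conditions. We get around this by confining the Faraday form to a solid torus which absorbs every geodesic entering it, and in which the only closed geodesic is the core. The core has to attract its neighbors without contracting volume to first order, so the attraction must come from non-linear terms. These are controlled by the Birkhoff normal form. After recalling the geodesic equation in Section~\ref{s:prelim}, we build a conformally flat model in Section~\ref{s:model}, and transplant it into an arbitrary conformal class in Section~\ref{s:main}.

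The remaining sections look at completeness under additional constraints. In Section~\ref{s:vol} we obtain on every manifold, for suitable conformal classes, complete non-closed Weyl structures whose thermostat preserves a smooth volume (Theorem~\ref{th:vol}). The ideas of inserting a local trap, and of cancelling an effect by a mirror symmetry, are borrowed from the plugs of Wilson~\cite{Wi}. In Section~\ref{s:rigid} we show that completeness does imply exactness for compact Weyl-Einstein structures, and for left-invariant structures on nilpotent and on $3$-dimensional unimodular Lie groups (Propositions~\ref{pr:WE} and~\ref{pr:Lie}).

\section{Preliminaries on Weyl structures and their geodesics}\label{s:prelim}

We fix here our conventions and derive the completeness criterion used throughout. More details can be found in Gauduchon~\cite{Ga} and Wojtkowski~\cite{Wo}. All manifolds are connected, without boundary and of dimension $n\geq2$, and all objects are smooth.

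Let $(M,c)$ be a conformal manifold and let $g\in c$, with Levi-Civita connection $\nabla^g$. The Weyl structures on $(M,c)$ are the connections
\begin{equation}\label{eq:weyl}
\nabla_XY=\nabla^g_XY+\theta(X)Y+\theta(Y)X-g(X,Y)T,
\end{equation}
where $\theta$ is a $1$-form, called the Lee form of $\nabla$ with respect to $g$, and $T$ is its $g$-dual vector field. The Lee form with respect to $e^{2f}g$ is $\theta-\dd f$. Hence the Faraday form $\dd\theta$ depends only on $\nabla$, and $\nabla$ is closed or exact precisely when $\theta$ is.

Let $s\mapsto\sigma(s)$ be a non-constant geodesic of $\nabla$. We denote by $t$ its $g$-arc length, by $v$ its unit tangent vector, and by a prime the derivative with respect to $t$. Splitting the geodesic equation into its normal and tangential parts, we get from \eqref{eq:weyl}
\begin{equation}\label{eq:thermo}
\nabla^g_vv=T-\theta(v)v,\qquad \Bigl(\log\Bigl\|\frac{\dd\sigma}{\dd s}\Bigr\|_g\Bigr)'=-\theta(v).
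\end{equation}

\begin{defi}
The flow defined on the unit tangent bundle $SM$ by the first equation in \eqref{eq:thermo} is the \emph{Gaussian thermostat} of $(g,\theta)$. Its orbits will be called the \emph{orbits} of $\nabla$.
\end{defi}

We identify $SM$ with the bundle of oriented tangent lines. Up to parametrization, the orbits then do not depend on $g\in c$. Notice that the map $v\mapsto -v$ sends orbits to orbits and reverses time.

Along an orbit we put
\begin{equation}\label{eq:u}
u(t):=\int_0^t\theta(v(\tau))\,\dd\tau .
\end{equation}

\begin{lem}\label{lem:crit}
Assume that $g$ is complete. Then $\nabla$ is geodesically complete if and only if $\int_0^\infty e^{u(t)}\dd t=\infty$ along every orbit.
\end{lem}

\begin{proof}
Since $g$ is complete, a curve of finite length stays in a compact set, so the orbits are defined for all $t\in\R$. By the second equation in \eqref{eq:thermo}, $\dd s$ is a constant multiple of $e^u\dd t$. The condition thus says that every geodesic is defined for all $s\geq0$. Negative values of $s$ are covered by the reversed geodesics.
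\end{proof}

The generator of the thermostat is the sum of the geodesic vector field of $g$ and of the gradient of the linear function $\theta$ along the fibers of $SM$. Its divergence with respect to the Liouville measure of $g$ is therefore
\begin{equation}\label{eq:div}
-(n-1)\,\theta(v).
\end{equation}

\begin{re}\label{re:zoll}
Suppose that $M$ is compact and that the orbits of $\nabla$ are the fibers of a circle bundle, as in the examples of \cite{Me}. The Poincar\'e map of each orbit is then the identity, so the integral of \eqref{eq:div} over each orbit vanishes. Thus $u$ is periodic, and $\nabla$ is complete by Lemma~\ref{lem:crit}.
\end{re}

\section{An absorbing Weyl structure on the solid torus}\label{s:model}

In this section we construct a conformally flat Weyl structure with a circle symmetry, and we determine the long time behavior of its orbits.

Put $m:=n-1$. Let $\Hy^m$ be the hyperbolic space of curvature $-1$ (the real line if $m=1$), and let $r$ be the distance to a point $o\in\Hy^m$. We consider the Riemannian product
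\[
N:=\Hy^m\times\R/2\pi\Z,\qquad g_0:=g_{\Hy^m}+\dd\vp^2 .
\]
In cylindrical coordinates, the Euclidean metric on $\R^n\setminus\R^{n-2}$ reads
\begin{equation}\label{eq:flat}
\|\dd x\|^2+\dd\rho^2+\rho^2\dd\vp^2=\rho^2\Bigl(\frac{\|\dd x\|^2+\dd\rho^2}{\rho^2}+\dd\vp^2\Bigr),
\end{equation}
so $(N,g_0)$ is conformal to an open subset of $\R^n$.

Fix positive numbers $\omega_1,\dots,\omega_m$ such that $1,\omega_1,\dots,\omega_m$ are linearly independent over $\Q$, and normal coordinates $y=(y_1,\dots,y_m)$ at $o$. We choose two smooth functions $f$ and $h$ on $\Hy^m$ such that:
\begin{itemize}
\item $f=f(o)-\frac12\sum_j\omega_j^2y_j^2$ near $o$, $\;\partial_rf<0$ for $r>0$, and $f=6-2r$ for $r\geq1$;
\item $h=r^2$ near $o$, $\;h>0$ for $0<r<2$, $\;h=1$ for $1\leq r\leq\frac32$, and $h=0$ for $r\geq2$.
\end{itemize}
To obtain $f$, take $f(o)$ large and interpolate between the two given expressions with a monotone radial cut-off function.

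\begin{defi}
The \emph{model structure} is the Weyl structure on $N$ whose Lee form with respect to $g_0$ is $\theta_0:=\dd f+h\,\dd\vp$. Equivalently, its Lee form with respect to $g_1:=e^{2f}g_0$ is $h\,\dd\vp$.
\end{defi}

We denote by $\Tc$ the solid torus $\{r\leq3\}\subset N$. Since $\theta_0$ vanishes along the core $\{r=0\}$, the core gives two periodic orbits $\gamma^+$ and $\gamma^-$, on which $\vp$ increases and decreases, respectively.

For the rest of this section, orbits are parametrized by $g_0$-arc length, and $u$ is defined by \eqref{eq:u} with $\theta=\theta_0$. Write $v=w+q\,\partial_\vp$, with $w$ tangent to $\Hy^m$ and $\|w\|^2+q^2=1$. Then \eqref{eq:thermo} becomes
\begin{equation}\label{eq:model}
\nabla^{g_0}_vw=\grad f-\theta_0(v)w,\qquad q'=h-\theta_0(v)q,\qquad \theta_0(v)=\dd f(w)+hq .
\end{equation}
We will use two consequences of this system. First, the function $J:=e^fq$ is non-decreasing along orbits:
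\begin{equation}\label{eq:J}
J'=e^fh\,(1-q^2)=e^fh\,\|w\|^2 .
\end{equation}
Secondly, in the region $r\geq1$ we have $\Hess r(w,w)\leq\coth 1<2$, whence
\begin{equation}\label{eq:concave}
(e^ur')'=e^u\bigl(\Hess r(w,w)-2\bigr)<0 .
\end{equation}

\begin{lem}\label{lem:stay}
An orbit of the model structure which stays over $\Tc$ for all $t\geq0$ either coincides with $\gamma^-$ or converges to $\gamma^+$.
\end{lem}

\begin{proof}
Let $\Omega$ be the $\omega$-limit set of the orbit. It is compact, connected and invariant. Since $J$ is monotone, it is constant on $\Omega$, so $h\|w\|^2=0$ on $\Omega$ by \eqref{eq:J}.

If an orbit in $\Omega$ met the region $0<r<2$, then $w$ would vanish on a time interval. By \eqref{eq:model}, $f$ would have a critical point in this region, which is not the case. Hence either $r=0$ on $\Omega$ or $r\geq2$ on $\Omega$. In the second case, at a point of $\Omega$ where $r$ is minimal we have $r'=0$ and $r''\geq0$, contradicting \eqref{eq:concave}. Therefore $\Omega$ is $\gamma^+$ or $\gamma^-$.

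Finally, the minimum of $J$ is $-e^{f(o)}$, and it is attained only on $\gamma^-$. As $J$ is non-decreasing, no other orbit converges to $\gamma^-$.
\end{proof}

The next lemma shows that no geodesic passes through $\Tc$.

\begin{lem}\label{lem:enter}
An orbit of the model structure with $r(0)=3$ and $r'(0)\leq0$ satisfies $r(t)<3$ for all $t>0$, and converges to $\gamma^+$.
\end{lem}

\begin{proof}
By \eqref{eq:concave}, we have $r'<0$ for $t>0$ as long as $r\geq1$. Lemma~\ref{lem:stay} prevents the orbit from staying forever in the region $1\leq r\leq3$. So it reaches $r=1$ at a first time $t_1$, after spending a time at least $\frac12$ in the region $1\leq r\leq\frac32$, where $h=1$ and $e^f\geq e^3>20$.

We claim that $J(t_1)>2$. Otherwise, since $J(0)\geq-1$, we have $-1\leq J\leq2$ on $[0,t_1]$. In the region $1\leq r\leq\frac32$ this gives $|q|<\frac1{10}$, and thus $J'>19$ by \eqref{eq:J}. Then $J(t_1)-J(0)>9$, a contradiction.

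For $t\geq t_1$ we now get $e^f\geq J>2$, so $r<3$. The convergence follows from Lemma~\ref{lem:stay}.
\end{proof}

\section{Complete Weyl structures in arbitrary conformal classes}\label{s:main}

We now show that the behavior described in Lemmas~\ref{lem:stay} and~\ref{lem:enter} survives a small change of the conformal class, provided that the Lee form is adjusted accordingly.

Let $V:=\{r<4\}\subset N$. Metrics on the compact manifold $\overline V$ are compared in the $C^\infty$ topology. We call such a metric $\hat g$ \emph{adapted} if the core is, up to parametrization, a geodesic of $\hat g$. To an adapted metric we associate the Weyl structure $\hat\nabla$ whose Lee form with respect to $\hat g$ is
\begin{equation}\label{eq:thetahat}
\hat\theta:=h\,\frac{\hat g(\partial_\vp,\cdot)}{\hat g(\partial_\vp,\partial_\vp)} .
\end{equation}
For $\hat g=g_1$ this is the model structure. Since $\hat\theta$ vanishes along the core, $\gamma^+$ and $\gamma^-$ are orbits of $\hat\nabla$.

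The orbit $\gamma^+$ is not hyperbolic, so its stability under perturbation requires an argument.

\begin{lem}\label{lem:local}
There is an open neighborhood $U$ of $\gamma^+$ in $SV$ such that, for every adapted metric $\hat g$ sufficiently close to $g_1$, the following holds:
\begin{enumerate}
\item every orbit of $\hat\nabla$ starting in $U$ stays over $\Tc$ and converges to $\gamma^+$;
\item the only orbit of $\hat\nabla$ which lies in $U$ for all $t\leq0$ is $\gamma^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $\gamma^+$ we use $\vp$ as a parameter and denote by a dot the derivative with respect to it. Then $z:=(y,\dot y)\in\R^{2m}$ is a system of coordinates on the section $\{\vp=0\}$, in which $\gamma^+$ corresponds to $z=0$. Let $S$ and $P$ be the Poincar\'e maps of $\gamma^+$ for $\nabla^{\hat g}$ and $\hat\nabla$, respectively. They are defined on a fixed neighborhood of $0$ and depend continuously on $\hat g$ in the $C^\infty$ topology. All the remainders below are therefore uniform for $\hat g$ near $g_1$.

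For $\hat g=g_1$, we have $\dot y=w/q$ and $q^{-2}=1+\|\dot y\|^2$, and \eqref{eq:model} yields
\begin{equation}\label{eq:osc}
\frac{D\dot y}{\dd\vp}=(1+\|\dot y\|^2)\,(\grad f-h\,\dot y),
\end{equation}
where $D$ is the covariant derivative of $\Hy^m$. The geodesics of $g_1$ satisfy the same equation without the term in $h$. In both cases the linearized equation is
\begin{equation}\label{eq:lin}
\ddot y_j=-\omega_j^2y_j,\qquad 1\leq j\leq m .
\end{equation}
Thus $\dd S(0)$ has the simple eigenvalues $e^{\pm2\pi i\omega_j}$.

Being the Poincar\'e map of a geodesic flow, $S$ is symplectic. For $\hat g$ close to $g_1$, the eigenvalues of $\dd S(0)$ consequently remain simple and of the form $e^{\pm i\alpha_j}$, with $\alpha_j$ real and
\[
\sum_jk_j\alpha_j\notin2\pi\Z\qquad\text{for all }k\in\Z^m\text{ with }0<\sum_j|k_j|\leq4 .
\]
Under this non-resonance condition, the Birkhoff normal form \cite[Appendix 7]{Ar} provides complex coordinates $\zeta_1,\dots,\zeta_m$ centered at $0$, and real numbers $\beta_{jk}$, such that
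\[
\zeta_j\circ S=\zeta_j\exp\Bigl(i\alpha_j+i\sum_k\beta_{jk}|\zeta_k|^2\Bigr)+O(|\zeta|^4).
\]
These coordinates are obtained by diagonalizing $\dd S(0)$ and solving finitely many non-singular linear equations, so they can be chosen to depend continuously on $\hat g$. The function $I:=\sum_j|\zeta_j|^2$ has a positive definite quadratic part $I_2$, and satisfies
\begin{equation}\label{eq:IS}
I\circ S-I=O(|z|^5).
\end{equation}

We next compare $P$ with $S$. By \eqref{eq:thermo} and \eqref{eq:thetahat}, the equations of the orbits of $\hat\nabla$ and $\nabla^{\hat g}$ differ by the product of $h/\hat g(\partial_\vp,\partial_\vp)$ with the component of $\partial_\vp$ orthogonal to $v$. The first factor is $O(|z|^2)$ and the second one vanishes on $\gamma^+$. Hence $P-S=O(|z|^3)$, and \eqref{eq:IS} gives
\begin{equation}\label{eq:IP}
I\circ P-I=Q_{\hat g}(z)+O(|z|^5),
\end{equation}
where $Q_{\hat g}$ is a homogeneous polynomial of degree $4$ depending continuously on $\hat g$.

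Let us compute it for $\hat g=g_1$. In this case $I_2=\sum_ja_j(\dot y_j^2+\omega_j^2y_j^2)$ for some $a_j>0$, which is a first integral of \eqref{eq:lin}. The term in $h$ in \eqref{eq:osc} is $-|y|^2\dot y+O(|z|^5)$. Variation of constants therefore yields
\[
Q_{g_1}(z)=-2\int_0^{2\pi}|y(\vp)|^2\sum_ja_j\,\dot y_j(\vp)^2\,\dd\vp,
\]
where $y(\vp)$ is the solution of \eqref{eq:lin} with initial data $z$. For $z\neq0$, the integrand is the product of two non-negative analytic functions, neither of which vanishes identically. So $Q_{g_1}$ is negative definite.

By continuity and \eqref{eq:IP}, there are constants $\eta,\kappa>0$ such that, for all adapted $\hat g$ close to $g_1$,
\[
I(P(z))\leq I(z)-\kappa I(z)^2\quad\text{and}\quad \kappa|z|^2\leq I(z)\leq\kappa^{-1}|z|^2\qquad\text{for }|z|\leq\eta .
\]
It follows that the forward iterates of every point in some fixed smaller ball stay in $\{|z|\leq\eta\}$ and tend to $0$. It also follows that the backward iterates of a point $z\neq0$ cannot all lie in $\{|z|\leq\eta\}$, since $I$ would increase by at least $\kappa I(z)^2$ at each step. Any sufficiently small neighborhood $U$ of $\gamma^+$ thus has the required properties.
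\end{proof}

\begin{pr}\label{pr:trap}
Let $\hat g$ be an adapted metric sufficiently close to $g_1$.
\begin{enumerate}
\item Every orbit of $\hat\nabla$ with $r(0)=3$ and $r'(0)\leq0$ stays over $V$ for all $t\geq0$ and converges to $\gamma^+$.
\item Every orbit of $\hat\nabla$ which stays over $\Tc$ for all $t\geq0$ either coincides with $\gamma^-$ or converges to $\gamma^+$.
\end{enumerate}
\end{pr}

\begin{proof}
Let $U$ be given by Lemma~\ref{lem:local}.

The initial vectors in (1) form a compact set. By Lemma~\ref{lem:enter}, the model orbit of each of them reaches the open set $U$ in finite time, without leaving $\Tc$. By compactness and continuous dependence, for $\hat g$ close to $g_1$ all the corresponding orbits of $\hat\nabla$ reach $U$ without leaving $V$. Lemma~\ref{lem:local} then gives (1).

For (2), let $K$ be the compact set of unit vectors over $\Tc$ which do not belong to $-U$. It is disjoint from $\gamma^-$. By Lemma~\ref{lem:stay}, the model orbit of each vector in $K$ reaches the open set $U\cup\{3<r<4\}$ in finite time, without leaving $V$. As before, this remains true for $\hat\nabla$. Hence an orbit of $\hat\nabla$ which stays over $\Tc$ and meets $K$ must enter $U$, and so converges to $\gamma^+$. If it never meets $K$, then the reversed orbit lies in $U$ for all $t\leq0$. By Lemma~\ref{lem:local}, the orbit is then $\gamma^-$.
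\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$, and let $B\subset M$ be a non-empty open set. There exists a geodesically complete, non-closed Weyl structure on $(M,[g])$ which coincides with $\nabla^g$ outside a compact subset of $B$.
\end{theorem}

\begin{proof}
Choose a chart $\chi$ from a neighborhood of $0\in\R^n$ into $B$, such that $\chi^*g$ is the Euclidean scalar product at $0$. Using \eqref{eq:flat}, we view $\overline V$ as a compact subset of $\R^n$. For small $\varepsilon>0$, the map $\chi_\varepsilon(x):=\chi(\varepsilon x)$ embeds $\overline V$ into $B$, and $\varepsilon^{-2}\chi_\varepsilon^*g$ converges in $C^\infty$ to the Euclidean metric $\rho^2g_0$. Therefore
\[
g_\varepsilon:=e^{2f}(\varepsilon\rho)^{-2}\chi_\varepsilon^*g\longrightarrow g_1\qquad\text{as }\varepsilon\to0 .
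\]

By \eqref{eq:lin}, $1$ is not an eigenvalue of the linearized Poincar\'e map of the core, viewed as a closed geodesic of $g_1$. The implicit function theorem thus gives closed geodesics of $g_\varepsilon$ which converge in $C^\infty$ to the core. Choose diffeomorphisms $\psi_\varepsilon$ of $\overline V$, tending to the identity in $C^\infty$, which map the core onto these geodesics. The metrics $\psi_\varepsilon^*g_\varepsilon$ are adapted and tend to $g_1$.

We fix $\varepsilon$ so small that $\hat g:=\psi_\varepsilon^*g_\varepsilon$ satisfies Proposition~\ref{pr:trap} and that $\dd\hat\theta\neq0$. The latter is possible because $\hat\theta$ tends to $h\,\dd\vp$, which is not closed. From now on we identify $\overline V$ with its image in $B$ under $\chi_\varepsilon\circ\psi_\varepsilon$. Then $\hat g$ is conformal to $g$ on $\overline V$. We extend it to a metric in $[g]$, still denoted by $\hat g$, which equals $g$ outside a compact subset of $B$ and is therefore complete. The form $\hat\theta$ is supported in $\{r\leq2\}$, and we extend it by zero. Let $\nabla$ be the Weyl structure on $(M,[g])$ with Lee form $\hat\theta$ with respect to $\hat g$. It is not closed, and it equals $\nabla^g$ outside a compact subset of $B$.

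It remains to prove that $\nabla$ is complete. We claim that along every orbit
\begin{equation}\label{eq:sign}
\hat\theta(v(t))\geq0\qquad\text{for all sufficiently large }t .
\end{equation}
This is clear if the orbit eventually avoids $\Tc$. Otherwise, either it stays over $\Tc$ for all $t\geq0$, or at some moment it enters $\Tc$ from the outside, and at that moment $r=3$ and $r'\leq0$. In both cases, Proposition~\ref{pr:trap} shows that the orbit is $\gamma^-$ or converges to $\gamma^+$. On $\gamma^-$ the form $\hat\theta$ vanishes. Near $\gamma^+$ we have $\hat g(\partial_\vp,v)>0$, so $\hat\theta(v)\geq0$ by \eqref{eq:thetahat}. This proves \eqref{eq:sign}.

Consequently, the function $u$ in \eqref{eq:u} is bounded from below on $[0,\infty)$ along every orbit, and $\nabla$ is complete by Lemma~\ref{lem:crit}.
\end{proof}

By a theorem of Nomizu and Ozeki~\cite{NO}, every conformal class contains a complete metric. We thus obtain:

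\begin{co}\label{co:main}
Every conformal manifold of dimension $n\geq2$, compact or not, carries a geodesically complete Weyl structure which is not closed.
\end{co}

The Hopf--Rinow theorem also says that any two points of a complete Riemannian manifold are joined by a geodesic. This does not extend to Weyl structures.

\begin{co}\label{co:conn}
Every conformal surface carries a geodesically complete Weyl structure for which some pairs of points are not joined by any geodesic.
\end{co}

\begin{proof}
For $n=2$, the set $V$ in the proof of Theorem~\ref{th:main} is an annulus contained in a coordinate disc, so its core separates $M$. Choose two points outside $\overline V$, one on each side of the core. A geodesic from the first to the second would have to enter $\Tc$ and then leave $V$, which is excluded by Proposition~\ref{pr:trap}.
\end{proof}

\section{Complete Weyl structures with an invariant volume}\label{s:vol}

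The thermostats of Theorem~\ref{th:main} have an attracting periodic orbit, so they preserve no smooth volume. In this section we give up the freedom of prescribing the conformal class, and obtain in exchange examples which are conservative.

\begin{theorem}\label{th:vol}
Every manifold $M$ of dimension $n\geq2$ carries a complete metric $g$ and a compactly supported, non-closed $1$-form $\theta$ such that:
\begin{enumerate}
\item the Weyl structure defined by $(g,\theta)$ is complete, and there is a constant $C$ such that the speeds of a geodesic at any two times differ by a factor at most $C$;
\item the Gaussian thermostat of $(g,\theta)$ preserves a smooth volume on $SM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $[-3,3]\times S^1\times S^{n-2}$ in a ball of $M$, and let $x$ and $\vp$ be the coordinates on the first two factors. Let $\bar g$ be a complete metric on $M$ whose restriction to this set is the standard product metric. Choose an even function $a(x)$, compactly supported in $(-3,3)$, such that $x\,a_x<0$ for $0<|x|\leq2$. Choose also a non-zero odd function $b(x)$, compactly supported in $\{0<|x|<2\}$. We put
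\[
g:=e^{2a}\bar g,\qquad\theta:=b\,\dd\vp .
\]
Clearly $\dd\theta\neq0$. We will construct a smooth, compactly supported function $F$ on $SM$ such that
\begin{equation}\label{eq:cob}
F'=\theta(v)\qquad\text{along every orbit.}
\end{equation}
Notice that this condition does not depend on the parametrization, if $v$ denotes the velocity.

We parametrize the orbits by $\bar g$-arc length and put $p:=\dd x(v)$ and $q:=\dd\vp(v)$. The Lee form with respect to $\bar g$ is $\dd a+b\,\dd\vp$, so \eqref{eq:thermo} gives the closed system
\begin{equation}\label{eq:red}
x'=p,\qquad p'=a_x-(a_xp+bq)p,\qquad q'=b-(a_xp+bq)q .
\end{equation}
Since $a_x$ and $b$ are odd, if $(x,p,q)(t)$ is a solution, then so is $(-x,p,q)(-t)$. By uniqueness, along a solution with $x(0)=0$ the function $x$ is odd in $t$, while $p$ and $q$ are even. In particular $\theta(v)=bq$ is odd in $t$.

Let $v$ be a unit vector with $0<|x|\leq2$. We follow its orbit, forwards if $xp\geq0$ and backwards if $xp\leq0$, until the first time $\tau$ at which $p=0$ or $|x|=2$. This time is finite. Indeed, suppose for instance that $x>0$ and $p>0$. Up to the time $\tau$, the function $x$ increases, so $\int p\,\dd t\leq2$, and \eqref{eq:red} gives $p'\leq-\delta+C_0p$ for some constants $\delta,C_0>0$. Integrating, we get $\delta\tau\leq1+2C_0$. We define
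\[
F(v):=\int_\tau^0bq\,\dd t .
\]
If $x=0$ and $p\neq0$, the same prescription makes sense in both time directions, and the two results agree by the symmetry above. We put $F:=0$ at the vectors with $x=p=0$, and over the complement of $\{|x|\leq2\}$.

The function $F$ satisfies \eqref{eq:cob} by construction. To check that it is smooth, consider first a vector with $|x|<2$ and $(x,p)\neq(0,0)$. If its orbit stops at a point with $|x|<2$, then $p'=a_x\neq0$ there, so $\tau$ depends smoothly on $v$. If it stops at $|x|=2$, then $b$ vanishes near the stopping point, and $\tau$ can locally be replaced by a constant in the integral. Along the hypersurface $\{x=0,\ p\neq0\}$, which is transverse to the flow, the forward and backward prescriptions give two smooth solutions of \eqref{eq:cob} with the same values, so they agree near it. Next, $F$ vanishes near $|x|=2$. Finally, in the slab around $x=0$ where $b=0$, the function $e^a\sqrt{1-p^2}$ is a first integral of \eqref{eq:red} with a strict maximum at $x=p=0$. The orbits starting near $x=p=0$ thus never leave this slab, so $F$ vanishes on them.

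By \eqref{eq:thermo} and \eqref{eq:cob}, the function $e^F\|\dd\sigma/\dd s\|_g$ is constant along every geodesic $\sigma$. As $F$ is bounded, this proves (1). By \eqref{eq:div} and \eqref{eq:cob}, the product of $e^{(n-1)F}$ with the Liouville measure of $g$ is invariant, which proves (2).
\end{proof}

\begin{re}
By \cite{DP}, an Anosov Gaussian thermostat on a compact surface preserves a smooth volume only if $\theta$ is exact. Theorem~\ref{th:vol} shows that the Anosov hypothesis cannot be replaced by any condition on the topology of the manifold.
\end{re}

\section{Weyl-Einstein structures and left-invariant Weyl structures}\label{s:rigid}

We finally turn to some natural classes of Weyl structures, containing non-closed examples, in which completeness does imply exactness.

A Weyl structure is Weyl-Einstein if the trace-free symmetric part of its Ricci tensor is zero. By a theorem of Tod~\cite{To} and Gauduchon~\cite{Ga}, if $\nabla$ is a Weyl-Einstein structure on a compact conformal manifold $(M,c)$ of dimension $n\geq3$, then $c$ contains a metric, the Gauduchon metric, for which the vector field $T$ is Killing.

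\begin{pr}\label{pr:WE}
A Weyl-Einstein structure on a compact manifold of dimension $n\geq3$ is complete if and only if it is the Levi-Civita connection of an Einstein metric.
\end{pr}

\begin{proof}
Let $g$ be the Gauduchon metric. If $T=0$, then $\nabla=\nabla^g$ is complete and $g$ is Einstein. Otherwise, let $\mu>0$ be the maximum of $\|T\|_g$. Since $T$ is Killing, its integral curve through a maximum point is a geodesic of $g$, along which $\|T\|_g=\mu$. On this curve, $v:=-T/\mu$ solves \eqref{eq:thermo} and $u(t)=-\mu t$. Hence $\nabla$ is incomplete by Lemma~\ref{lem:crit}, and in particular it is not the Levi-Civita connection of a metric on $M$.
\end{proof}

Let now $G$ be a Lie group with Lie algebra $\mg$, and let $g$ and $\theta$ be left-invariant. Using left translations, we view $T$ and the unit tangent vector $v$ of a geodesic as elements of $\mg$. The Koszul formula turns \eqref{eq:thermo} into the following equation on the unit sphere of $\mg$:
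\begin{equation}\label{eq:euler}
v'=\ad_v^*v+T-\theta(v)v .
\end{equation}

\begin{pr}\label{pr:Lie}
Assume that $G$ is nilpotent, or unimodular of dimension $3$. Then the Weyl structure defined by $(g,\theta)$ is complete if and only if $\theta=0$.
\end{pr}

\begin{proof}
Left-invariant metrics are complete, so we only have to find an incomplete geodesic when $\theta\neq0$.

Suppose first that $\mg$ is nilpotent. Let $\ma$ be the largest ideal contained in $\ker\theta$, and let $\xi\in\ma^\perp$ represent a non-zero central element of $\mg/\ma$. Since $\ma+\R\xi$ is an ideal, $\theta(\xi)\neq0$, and we may assume that $\theta(\xi)=1$. For $v\in\ma^\perp$, the right hand side of \eqref{eq:euler} lies in $\ma^\perp$, and $g(\ad_v^*v,\xi)=g(v,[v,\xi])=0$. Hence the unit sphere of $\ma^\perp$ is invariant, and on it
\[
\bigl(e^ug(v,\xi)\bigr)'=e^u .
\]
The compact subset where $g(v,\xi)\geq0$ is thus forward invariant, so it contains a solution defined for all $t\in\R$. Along this solution, $\int_{-\infty}^0e^u\dd t\leq g(v(0),\xi)<\infty$, and the corresponding geodesic is incomplete.

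Suppose now that $\mg$ is unimodular of dimension $3$. By \cite[\S 4]{Mi}, its bracket is $[X,Y]=L(X\times Y)$ for a symmetric endomorphism $L$. Then $\ad_v^*v=Lv\times v$, and \eqref{eq:euler} reads
\[
v'=Av\times v,\qquad\text{where}\quad Av:=Lv-T\times v .
\]
Every unit eigenvector of $A$ is a constant solution. By Lemma~\ref{lem:crit}, it suffices to find one which is not orthogonal to $T$.

As the dimension is odd, $A$ has a unit eigenvector $e_1$, and we may assume that $e_1\perp T$. Complete it to an oriented orthonormal basis with $T=\mu e_3$. In this basis
\[
A=\begin{pmatrix}\lambda&2\mu&0\\0&L_{22}&L_{23}\\0&L_{23}&L_{33}\end{pmatrix}
\]
for some $\lambda\in\R$. If $L_{23}=0$, then $e_3$ is an eigenvector. Otherwise the lower symmetric block has two distinct real eigenvalues, and its eigenvectors have a non-zero component along $e_3$. One of these eigenvalues differs from $\lambda$, and the corresponding eigenvector becomes an eigenvector of $A$ after adding a multiple of $e_1$.
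\end{proof}

The same conclusion holds on the compact quotients of these groups, since completeness is unaffected by coverings. The last example shows that some assumption on $G$ is needed.

\begin{ex}
Let $\mg$ have an orthonormal basis $\{e_1,e_2\}$ with $[e_1,e_2]=e_2$, and let $T:=\frac12(e_1+e_2)$. The form $\theta$ is not closed, because $\theta([e_1,e_2])\neq0$. For $v=\cos\psi\,e_1+\sin\psi\,e_2$, equation \eqref{eq:euler} becomes
\[
\psi'=\tfrac12(\cos\psi+\sin\psi)=\theta(v).
\]
Hence $u(t)=\psi(t)-\psi(0)$. As $\psi$ cannot cross a zero of $\cos\psi+\sin\psi$, we get $|u|\leq\pi$. This left-invariant Weyl structure is therefore complete.
\end{ex}

We do not know whether Proposition~\ref{pr:Lie} extends to all unimodular Lie groups.

\end{document}
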